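\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\comp}{\mathrm{cr}}
\newcommand{\dr}{\mathrm{dr}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\title{A short analysis of the discovery ratio of online search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In linear search, also called the cow-path problem, a searcher walks along a line until it meets a hidden target. Infinitely many strategies attain the optimal competitive ratio 9. To tell them apart, Angelopoulos, D\"urr and Jin introduced the {\em discovery ratio}, which compares the times that strategies need to explore a given total length. Their main theorem states that the best discovery ratio within this class is $8/5$, and that the {\em aggressive} strategy attains it.

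We give a short, self-contained proof of this theorem. We follow the {\em pace} of the searcher, that is, the elapsed time per unit of explored length. One induction on the pace replaces the two linear programs of the original proof, and the final optimization reduces to the inequality $(1+p)(4-p)\leq 25/4$. The two companion results, on the doubling strategy and on the first five iterations of optimal strategies, then take a few lines each.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A searcher who does not know where its target lies must accept some wasted travel, and competitive analysis measures how much. The basic example is {\em linear search}. A unit-speed searcher starts at the origin $O$ of an infinite line, and a target $H$ lies on one of the two branches, at an unknown distance $|H|\geq 1$. If strategy $X$ first reaches $H$ at time $c(X,H)$, then its competitive ratio is
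\[
\comp(X)=\sup_H \frac{c(X,H)}{|H|}.
\]
The smallest possible value is 9~\cite{BN70}, and we write $\Sigma_9$ for the class of strategies that attain it. This class contains {\tt doubling}, which searches the branches alternately to distances $1,2,4,8,\ldots$. It also contains {\tt aggressive}, which always goes as far as 9-competitiveness permits, namely to distances $4,12,32,80,\ldots$.

Angelopoulos, D\"urr and Jin~\cite{ADJ19} proposed to rank such strategies by how quickly they cover new ground. For $l>0$, let $D(X,l)$ be the first time at which the part of the line explored by $X$ has length $l$.

\begin{definition}[\cite{ADJ19}]
The {\em discovery ratio} of a strategy $X$ against the class $\Sigma_9$ is
\[
\dr(X,\Sigma_9)=\sup_{Y\in\Sigma_9}\ \sup_{l>0}\ \frac{D(X,l)}{D(Y,l)}.
\]
\end{definition}

The main theorem of~\cite{ADJ19} is that {\tt aggressive} has discovery ratio $8/5$, and that no strategy in $\Sigma_9$ does better. The difficulty lies in the upper bound, because the competitor $Y$ may be tailored to the length $l$. The proof in~\cite{ADJ19} has three stages. A first linear program bounds the number of turns needed to explore length $l$. A second one bounds the time needed, through a pair of inductive inequalities whose coefficients depend on the index. Finally, the resulting explicit ratio is maximized over two parameters.

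\paragraph*{Contribution}
In Section~\ref{sec:main} we prove the same theorem, in the same model, by a more direct route (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Let $p_n$ be the time of turn $n$ divided by the length explored by then. We show that 9-competitiveness forces $p_{n+1}\geq 4/(4-p_n)$ for $n\geq1$, with equality for {\tt aggressive}. This recurrence does the work of all three stages. It shows that {\tt aggressive} has both the largest explored length and the smallest pace at every turn, which settles the first two. It also settles the third. After a turn $n\geq 1$ at pace $p$, and until its next turn, {\tt aggressive} pays at most $1+p$ per unit of explored length, while any competitor pays at least $4/(4-p)$ per unit for the same lengths. The quotient is at most $25/16<8/5$ {\em whatever the value of $p$}, so the recurrence never has to be solved. The constant $8/5$ comes from the very first turn.

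In Section~\ref{sec:further}, which is not needed for the main theorem, we recover the other two results of~\cite{ADJ19} on the discovery ratio against $\Sigma_9$.

\paragraph*{Related work}
Linear search goes back to Bellman~\cite{Bel63} and Beck~\cite{Bec64}; see~\cite{AG03} for a general account. The strategy {\tt aggressive} appears in the work of Hipke et al.~\cite{HIKL99} and of Jaillet and Stafford~\cite{JS01} as the strategy of maximum reach. The bound on explored lengths in Lemma~\ref{lem:dominate} is known from that line of work. The value of the optimal discovery cost (Lemma~\ref{lem:cost}), the scaled strategies that attain it, and the idea of the lower bound (Theorem~\ref{thm:lower}) are due to~\cite{ADJ19}. We reprove all of these facts.

The closest later work that we know of is by Angelopoulos and Voss~\cite{AV21}. They solve the inverse problem of maximizing the explored length within a time budget, for every competitive ratio and also on stars. On the line, they use a family of linear programs, an exchange argument showing which constraints are tight, and closed formulas to compare different numbers of turns. They do not rederive the ratio $8/5$.

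Studying a quotient of partial sums through a first-order recurrence is a known device. It is the basis of the folklore lower bound of 4 for online bidding, as presented by Chrobak, Kenyon, Noga and Young~\cite{CKNY08}, and we borrow it from there. What we add is its application to the explored lengths rather than to the search distances, and the observation that the same recurrence bounds the discovery ratio directly.

\paragraph*{Preliminaries}
We use the model of~\cite{ADJ19}. A strategy is a sequence $X=(x_0,x_1,\ldots)$ with $x_0,x_1\geq 1$ and $x_{n+2}>x_n$, unbounded along both the even and the odd indices. In iteration $n$ the searcher walks from $O$ to distance $x_n$ on branch $n \bmod 2$, makes {\em turn $n$}, and walks back. We put $T_n=x_0+\cdots+x_n$. All lengths and times with index $-1$ are zero. The following characterization is standard.

\begin{lemma}
\label{lem:constraints}
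A strategy $X$ satisfies $\comp(X)\leq 9$ if and only if
\begin{equation}
x_0\leq 4 \qquad\text{and}\qquad T_{n+1}\leq 4x_n \quad\text{for all } n\geq 0.
\label{eq:constraints}
\end{equation}
\end{lemma}
\begin{proof}
A target at distance $d$ that is found in iteration $i$ has ratio $1+2T_{i-1}/d$. For $i=0$ this is 1. For $i=1$ the distance ranges over $[1,x_1]$, and for $i=n+2$ it ranges over $(x_n,x_{n+2}]$. Hence $\comp(X)$ is the supremum of the numbers $1+2x_0$ and $1+2T_{n+1}/x_n$, $n\geq0$.
\end{proof}

We denote {\tt aggressive} by $A$ (it is $R_4$ in~\cite{ADJ19}) and mark its quantities with a bar. It is given by $\bar x_n=(n+2)2^{n+1}$. Thus $\bar T_n=(n+1)2^{n+2}$, and $A$ satisfies every constraint in~\eqref{eq:constraints} with equality. In particular, the scaled strategy $\lambda A=(\lambda\bar x_0,\lambda \bar x_1,\ldots)$ belongs to $\Sigma_9$ for all $\lambda\in[\frac14,1]$.

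\section{The discovery ratio of the aggressive strategy}
\label{sec:main}

We view a strategy $X$ as a sequence of straight {\em legs}. Leg 0 runs from $O$ to turn 0, and leg $n\geq1$ runs from turn $n-1$ to turn $n$. The length of leg $n$, the time at which it ends, and the {\em pace} at that time are
\[
L_n=x_{n-1}+x_n,\qquad t_n=L_0+\cdots+L_n=T_{n-1}+T_n,\qquad p_n=\frac{t_n}{L_n}.
\]
Note that $p_0=1$ and that $L_n$ increases to infinity. Each leg starts at one end of the explored interval, crosses it, and extends it. Therefore $L_n$ is also the length explored by turn $n$, and $D(X,l)=t_{n-1}+l$ whenever $L_{n-1}<l\leq L_n$. Dividing by $l$, we get, for $n\geq 1$,
\begin{equation}
p_n\ \leq\ \frac{D(X,l)}{l}\ <\ 1+p_{n-1} \qquad\text{for } L_{n-1}<l\leq L_n.
\label{eq:sandwich}
\end{equation}
The left bound is attained at $l=L_n$, and the right bound is approached as $l\downarrow L_{n-1}$.

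The next lemma is the core of the proof. It says that no strategy in $\Sigma_9$ is ahead of $A$ at any turn, either in length or in pace, and that further turns cannot improve the pace.

\begin{lemma}
\label{lem:dominate}
Let $X\in\Sigma_9$. For all $n\geq0$ we have $L_n\leq\bar L_n$ and $p_{n+1}\geq p_n\geq\bar p_n$.
\end{lemma}
\begin{proof}
We have $L_0\leq 4=\bar L_0$ and $p_0=1=\bar p_0$. Since $L_1=T_1\leq 4x_0$, we also have
\[
L_1\leq 16=\bar L_1 \qquad\text{and}\qquad p_1=1+\frac{x_0}{L_1}\geq\frac54=\bar p_1.
\]
For $n\geq1$, adding two consecutive constraints of~\eqref{eq:constraints} gives $t_{n+1}\leq 4L_n$. Subtracting $t_n=p_nL_n$ gives the first inequality below. It shows that $p_n<4$, and it implies the second:
\begin{equation}
L_{n+1}\leq(4-p_n)L_n,\qquad\qquad p_{n+1}=1+\frac{p_nL_n}{L_{n+1}}\geq\frac{4}{4-p_n}.
\label{eq:recurrence}
\end{equation}
For $A$, both are equalities. So if $L_n\leq\bar L_n$ and $p_n\geq\bar p_n$, then $L_{n+1}\leq(4-\bar p_n)\bar L_n=\bar L_{n+1}$ and $p_{n+1}\geq 4/(4-\bar p_n)=\bar p_{n+1}$, which completes the induction. Finally, $p_{n+1}\geq p_n$ follows from~\eqref{eq:recurrence}, because $p_n(4-p_n)\leq4$.
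\end{proof}

Let $d^*(l)=\inf_{Y\in\Sigma_9}D(Y,l)$, so that $\dr(X,\Sigma_9)=\sup_{l>0} D(X,l)/d^*(l)$. We can now read off this optimal cost from the paces of $A$.

\begin{lemma}
\label{lem:cost}
If $n\geq0$ and $\bar L_{n-1}<l\leq\bar L_n$, then $d^*(l)=\bar p_n\, l$.
\end{lemma}
\begin{proof}
For $n=0$ we have $D(A,l)=l$, and no strategy is faster. Let $n\geq1$ and $X\in\Sigma_9$. Since $L_{n-1}\leq\bar L_{n-1}<l$, strategy $X$ reaches explored length $l$ on some leg $m\geq n$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:dominate},
\[
D(X,l)/l\geq p_m\geq p_n\geq\bar p_n.
\]
Equality holds for $\lambda A$ with $\lambda=l/\bar L_n$, whose leg $n$ has length exactly $l$. This strategy is in $\Sigma_9$, because $l\leq\bar L_n\leq4\bar L_{n-1}<4l$.
\end{proof}

The two halves of the main theorem of~\cite{ADJ19} follow.

\begin{theorem}
\label{thm:upper}
The strategy {\tt aggressive} satisfies $\dr(A,\Sigma_9)=8/5$.
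\end{theorem}
\begin{proof}
For $l\leq 4$ we have $D(A,l)=d^*(l)$. Otherwise $\bar L_{n-1}<l\leq\bar L_n$ for some $n\geq1$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:cost}, the supremum of $D(A,l)/d^*(l)$ over this interval is $(1+\bar p_{n-1})/\bar p_n$. For $n=1$ this equals $2/\frac54=\frac85$. For $n\geq2$, put $p=\bar p_{n-1}$. Then $\bar p_n=4/(4-p)$, and so
\[
\frac{1+\bar p_{n-1}}{\bar p_n}=\frac{(1+p)(4-p)}{4}\leq\frac14\Bigl(\frac52\Bigr)^2=\frac{25}{16}<\frac85,
\]
since the two factors $1+p$ and $4-p$ add up to 5.
\end{proof}

\begin{theorem}
\label{thm:lower}
Every $X\in\Sigma_9$ satisfies $\dr(X,\Sigma_9)\geq8/5$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cost}, $d^*(l)\leq\frac54 l$ for all $l\leq16$. As $l$ decreases to $x_0\leq4$, the quotient $D(X,l)/l$ tends to $1+p_0=2$. Hence $\dr(X,\Sigma_9)\geq 2/\frac54=\frac85$.
\end{proof}

\begin{remark}
The definitions give $\bar L_n=(3n+5)2^n$ and $\bar p_n=\frac{6n+4}{3n+5}$ for $n\geq1$, so Lemma~\ref{lem:cost} agrees with the formula for $d^*$ in~\cite{ADJ19}. The arXiv version of that paper evaluates the supremum over $n\geq2$ in Theorem~\ref{thm:upper} as $99/64$, the value at $n=2$. The value at $n=3$ is slightly larger, namely $189/121$; this does not affect the theorem.
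\end{remark}

\section{The doubling strategy and the first five iterations}
\label{sec:further}

The two remaining results, both from~\cite{ADJ19}, need only the first few paces of $A$. By~\eqref{eq:recurrence}, the increasing sequence $(\bar p_n)$ begins with
\[
\bar p_0=1,\qquad \bar p_1=\tfrac54,\qquad \bar p_2=\tfrac{16}{11},\qquad \bar p_3=\tfrac{11}{7},\qquad \bar p_4=\tfrac{28}{17}.
\]
We first show that {\tt doubling}, the strategy $G=(1,2,4,\ldots)$, is strictly worse than $A$.

\begin{theorem}
\label{thm:doubling}
The strategy {\tt doubling} satisfies $\dr(G,\Sigma_9)=7/3$.
\end{theorem}
\begin{proof}
For $G$ and $n\geq 1$ we have $L_n=3\cdot2^{n-1}$ and $t_n=3\cdot2^n-2$. Its paces are therefore $1,\frac43,\frac53,\frac{11}{6},\ldots$, increasing to 2. Applying~\eqref{eq:sandwich} to the numerator and Lemma~\ref{lem:cost} to the denominator, we obtain
\[
\frac{D(G,l)}{d^*(l)}\leq
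\begin{cases}
1+\frac43=\frac73 & \text{if } l\leq6,\\[3pt]
(1+\frac{11}{6})/\frac54=\frac{34}{15} & \text{if } 6<l\leq24,\\[3pt]
(1+2)/\frac{16}{11}=\frac{33}{16} & \text{if } l>24.
\end{cases}
\]
The largest of these bounds is $7/3$. It is approached as $l\downarrow3$, where $D(G,l)=4+l$ and $d^*(l)=l$.
\end{proof}

The last theorem shows that an optimal strategy has no freedom at the start of the search.

\begin{theorem}
\label{thm:five}
If $X\in\Sigma_9$ and $\dr(X,\Sigma_9)=8/5$, then $x_i=\bar x_i$ for $0\leq i\leq4$.
\end{theorem}
\begin{proof}
Suppose that $X$ first differs from $A$ at an index $k\leq4$. Then $L_k\neq\bar L_k$, so Lemma~\ref{lem:dominate} gives $\bar L_{k-1}=L_{k-1}<L_k<\bar L_k$. For $l$ slightly larger than $L_k$ we thus have $d^*(l)=\bar p_k\,l$, while $D(X,l)/l$ tends to $1+p_k\geq1+\bar p_k$ as $l\downarrow L_k$. Hence
\[
\dr(X,\Sigma_9)\geq1+\frac{1}{\bar p_k}\geq1+\frac{17}{28}=\frac{45}{28}>\frac85,
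\]
a contradiction.
\end{proof}

\end{document}
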